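\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{A short proof that graphs with girth at least $5$\\ on a surface are $(1,k)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(1,k)$-colorable if its vertices can be split into two sets that induce subgraphs of maximum degree at most $1$ and at most $k$, respectively.
Choi, Choi, Jeong, and Suh proved that graphs with girth at least $5$ on a surface of Euler genus $\gamma$ are $(1,k)$-colorable for $k=\max\{10,4\gamma+3\}$.
We give a short self-contained proof, which yields the smaller value $k=\max\{9,\lceil 11\gamma/7\rceil+6\}$.
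It has two discharging rules, and vertices of small degree carry no charge.
A refinement shows that planar and projective planar graphs with girth at least $5$ are $(1,8)$-colorable.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
We write $d(v)$ for the degree of a vertex $v$ and $d(f)$ for the length of the boundary walk of a face $f$.
A {\it $j$-vertex} or {\it $j$-face} is one with $d=j$.
A graph is {\it $(d_1,d_2)$-colorable} if its vertex set is the disjoint union of two sets, the $i$th of which induces a subgraph of maximum degree at most $d_i$.

No pair $(d_1,d_2)$ works for all planar graphs with girth $4$~\cite{MoOc}, and no pair $(0,d_2)$ works for all planar graphs with girth $6$~\cite{BIMOR}.
On the positive side, planar graphs with girth at least $5$ are $(2,6)$-colorable by Borodin and Kostochka~\cite{BoKo} and $(3,4)$-colorable by Choi, Yu, and Zhang~\cite{CYZ}.
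This leaves the case $d_1=1$.

\begin{problem}
Find the least $k$ such that every planar graph with girth at least $5$ is $(1,k)$-colorable.
\end{problem}

Montassier and Ochem~\cite{MoOc} showed that $k=3$ is not enough and asked whether any $k$ is.
Choi, Choi, Jeong, and Suh answered this for every surface.

\begin{theorem}[\cite{CCJS}]\label{thm-old}
Graphs with girth at least $5$ that embed on a surface of Euler genus $\gamma$ are $(1,\max\{10,4\gamma+3\})$-colorable.
In particular, planar and projective planar graphs with girth at least $5$ are $(1,10)$-colorable.
\end{theorem}

The journal version of~\cite{CCJS} has $\lceil(12\gamma+47)/7\rceil$ in place of $4\gamma+3$, as recorded in~\cite{ChEs}.
For planar graphs, Li, Liu, and Lv~\cite{LLL} lowered $10$ to $9$.
We give a short proof of the following theorem, which implies Theorem~\ref{thm-old} and both of these improvements.

\begin{theorem}\label{thm-main}
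Graphs with girth at least $5$ that embed on a surface of Euler genus $\gamma$ are $(1,k)$-colorable for $k=\max\{9,\lceil 11\gamma/7\rceil+6\}$.
\end{theorem}

Adjusting the charges gives a bound that, to our knowledge, is new.

\begin{theorem}\label{thm-eight}
Planar and projective planar graphs with girth at least $5$ are $(1,8)$-colorable.
\end{theorem}

The proof of Theorem~\ref{thm-old} in~\cite{CCJS} uses six types of $5$-faces and eight discharging rules, and it treats the small vertex degrees separately.
We instead attach each vertex of small degree to a neighbor of large degree, and apply Euler's formula as if these edges were contracted.
Vertices of small degree then drop out of the count.
Only the faces that contract to $2$-faces start with negative charge, and only those that contract to $3$-faces need a close look.

Such a contraction, together with attention to its $2$-faces, was used by Bonamy, Cranston, and Postle~\cite{BCP} to color squares of planar graphs with girth at least $5$.
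Lemma~\ref{basic} is essentially from~\cite{CCJS}.
So is the idea behind Lemma~\ref{good}, that certain $5$-faces force neighbors of a vertex into the first color class.
We also follow~\cite{CCJS} in passing to higher genus by counting the vertices of large degree, and we claim no novelty for Lemma~\ref{seven}.
Everything that we use about colorings is proved below.

Section~\ref{sec-lemmas} describes a minimum counterexample, Section~\ref{sec-discharging} contains the discharging, and Section~\ref{sec-proofs} derives the theorems.
The proof of Theorem~\ref{thm-eight} comes last and is not needed for Theorem~\ref{thm-main}.

For the rest of the paper, fix $k\ge 8$ and $\gamma\geq 0$.
Let $G$ have the fewest vertices among the graphs with girth at least $5$ that embed on a surface of Euler genus at most $\gamma$ and are not $(1,k)$-colorable.
Then $G$ is connected, so we may fix a cellular embedding of $G$ on such a surface.
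Its sets $V,E,F$ of vertices, edges, and faces satisfy $|V|-|E|+|F|\ge 2-\gamma$.

\section{Structural Lemmas of $G$}\label{sec-lemmas}

A vertex is {\it high} if its degree is at least $k+2$, and {\it low} otherwise.
Let $H$ be the set of high vertices.
A set $A\subseteq V$ is {\it admissible} if $G[A]$ has maximum degree at most $1$.
It {\it overloads} a high vertex $v$ if $v\notin A$ and $v$ has more than $k$ neighbors outside $A$.

\begin{lemma}\label{overload}
Every admissible set overloads some high vertex.
\end{lemma}
\begin{proof}
Otherwise, let $A$ be maximal among the admissible sets that overload no high vertex.
A low vertex outside $A$ with more than $k$ neighbors outside $A$ would have no neighbor in $A$, and so could be added to $A$.
Hence $A$ and $V\setminus A$ form a $(1,k)$-coloring of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}[$(i)$]
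\item For each low vertex $x$, some admissible set overloads only neighbors of $x$. In particular, $x$ has a high neighbor.
\item Every vertex has degree at least $2$, and no two $2$-vertices are adjacent.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, take the first class of a $(1,k)$-coloring of $G-x$ and apply Lemma~\ref{overload}.
For $(ii)$, suppose that $X$ consists of one vertex of degree at most $1$ or of two adjacent $2$-vertices.
Each vertex of $X$ has at most one neighbor outside $X$.
Color $G-X$, and give each vertex of $X$ a color not used on that neighbor.
This is a $(1,k)$-coloring of $G$, a contradiction.
\end{proof}

By $(ii)$, no boundary walk immediately retraces an edge.
Thus every boundary walk contains a cycle and has length at least $5$, and one of length at most $9$ is itself a cycle.

A {\it strand} is a path with degrees $2,3,2$, or a path on a $5$-face with degrees $2,3,3,2$, in this order.
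By $(i)$, each vertex of a strand has exactly one neighbor off the strand, and this neighbor is high.
So strands are components of $G-H$.
The ends of a four-vertex strand have the same high neighbor, namely the fifth vertex of the face.
Therefore:
\begin{itemize}
\item[$(*)$] If a high vertex $w$ has a neighbor on a strand, then deleting the neighbors of $w$ from the strand leaves components with at most two vertices.
\end{itemize}
A $5$-face $vabwm$ is {\it good} if $v$ and $w$ are high, $ab$ is an edge of a strand, and $d(m)=2$.

\begin{lemma}\label{good}
If a high vertex $v$ is incident with $q$ good faces, then $d(v)\ge k+2+q/4$.
\end{lemma}
\begin{proof}
Assume $q\ge1$, and write each good face at $v$ in the form $vabwm$.
The only high neighbor of such a vertex $a$ is $v$.
By Lemmas~\ref{overload} and~\ref{basic}$(i)$, some admissible set $A$ overloads $v$ and no other vertex.
In particular, $v\notin A$.
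Redefine $A$ on some low vertices as follows.
\begin{itemize}
\item On each strand that has a high neighbor in $A$, put a vertex in $A$ if and only if its high neighbor is not in $A$.
\item For each good face $vabwm$, put $m$ in $A$ if and only if $w\notin A$.
\end{itemize}
The vertices put in $A$ have no high neighbor in $A$, so $A$ is still admissible by $(*)$.
The vertices removed from $A$ have all their high neighbors in $A\cup\{v\}$, so no new vertex is overloaded.
By Lemma~\ref{overload}, $v$ is still overloaded.
Hence $d(v)\ge k+1+r$, where $r$ is the number of neighbors of $v$ in $A$.

On a good face $vabwm$, we have $a\in A$ if $w\in A$, and $m\in A$ if $w\notin A$.
Each edge at $v$ lies on at most two faces, so $r\ge q/2$.

Suppose $r=1$, and take any good face $vabwm$.
If $w\in A$, then $a$ is the only neighbor of $v$ in $A$, and we replace $a$ by $v$ in $A$.
If $w\notin A$, then $m$ is the only neighbor of $v$ in $A$, and we add $v$ to $A$.
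Either way we obtain an admissible set that overloads no vertex, contrary to Lemma~\ref{overload}.
Thus $r\ge2$, and $d(v)-k-2\ge r-1\ge r/2\ge q/4$.
\end{proof}

For each low vertex, choose one edge joining it to a high vertex, and call this edge its {\it spoke}.
All other edges are {\it links}.
The spokes form a spanning forest of stars centered at the high vertices, so there are $|E|-|V|+|H|$ links.

A {\it corner} of a face $f$ is an appearance of a low vertex between two links on the boundary walk of $f$.
Let $\ell(f)$, $h(f)$, and $c(f)$ count the links, high vertices, and corners along this walk, with multiplicity.
Removing the links cuts the walk into $\ell(f)$ pieces, each of which is a path in one star.
A piece either is a corner, or has at most three vertices, exactly one of them high.
Hence
\begin{equation}\label{pieces}
\ell(f)=h(f)+c(f)\qquad\text{and}\qquad 5\le d(f)\le 3h(f)+c(f).
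\end{equation}
In particular, $\ell(f)\ge2$.
A face is {\it narrow} if $\ell(f)=2$.
A link is {\it thick} if it has a low end of degree at least $3$.
By Lemma~\ref{basic}$(ii)$, every link with two low ends is thick.

\begin{lemma}\label{narrow}
\begin{enumerate}[$(i)$]
\item A narrow face has no corner and has one or two thick links.
If it has only one, then it is a $5$-face $vabwm$ where $v,w$ are high, $a,b$ are low, $ab$ is the thick link, and $d(m)=2$.
\item Let $e$ be a link of a face $f$ with a narrow face on its other side, and let $x$ be a low end of $e$.
Then this appearance of $x$ is a corner of $f$ if and only if $d(x)\ge3$.
\item If narrow faces lie across both links at a corner $x$, then $d(x)=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{pieces}, a narrow face has no corner, and its two pieces have $3+3$ or $3+2$ vertices.
In the first case, both links have two low ends and so are thick.
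In the second case, the face is $vabwm$, where $v,w$ are high and $a,b,m$ are low.
Its links are $ab$, which is thick, and one of $mv,mw$, which is thick unless $d(m)=2$.
This proves $(i)$.

In $(ii)$, the narrow face has no corner, so it passes through $x$ along $e$ and the spoke of $x$.
The face $f$ passes through $x$ along $e$ and the edge next to $e$ on the other side.
That edge is the spoke if $d(x)=2$, and it is a link otherwise.

In $(iii)$, the two links and the spoke of $x$ are pairwise consecutive around $x$, so $d(x)=3$.
\end{proof}

On a good face $vabwm$, the edges $av$, $bw$, and one of $mv,mw$ are spokes.
So a good face is narrow, and $ab$ is its only thick link.

\section{Discharging Procedure}\label{sec-discharging}

Low vertices get no charge.
Each high vertex $v$ and each face $f$ gets the {\it initial charge}
\[
\mu(v)=d(v)-11,\qquad \mu(f)=\tfrac{11}{2}\bigl(\ell(f)-2\bigr)-h(f)=\tfrac92\ell(f)-11+c(f).
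\]
Since $\sum_{f}h(f)=\sum_{v\in H}d(v)$ and $\sum_f\ell(f)=2(|E|-|V|+|H|)$, the total charge is
\begin{equation}\label{total}
11\bigl(|E|-|V|-|F|\bigr)\le 11(\gamma-2).
\end{equation}
Every narrow face has initial charge $-2$.
We write $\mu^*$ for the {\it final charge}, after the rules below are applied.

\subsection{Discharging Rules}

\begin{enumerate}[(R1)]
\item Every high vertex gives $\frac14$ to each good face incident with it.
\item After (R1), every narrow face takes the charge it needs to reach $0$, in equal shares, from the faces across its thick links.
\end{enumerate}

Lemma~\ref{narrow} has the following consequences for (R2).
\begin{enumerate}[(F1)]
\item A face sends charge only across links incident with its corners. In particular, narrow faces send nothing, so their final charge is $0$.
\item At most $2$ is sent across any link. Exactly $1$ is sent if the receiving face has two thick links, as it does whenever the link has a high end.
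\item A face that receives charge across an edge of a strand either has two thick links or is good.
\end{enumerate}

\subsection{Claims}

\begin{claim}\label{claim-vertex}
Every high vertex $v$ has $\mu^*(v)\ge k-9$.
\end{claim}
\begin{proof}
If $v$ is incident with $q$ good faces, then $\mu^*(v)=d(v)-11-q/4\ge k-9$ by Lemma~\ref{good}.
\end{proof}

\begin{claim}\label{claim-big}
A face $f$ with $\ell(f)\ge4$ sends at most $\frac32\ell(f)+c(f)$, and $\mu^*(f)>0$.
\end{claim}
\begin{proof}
By (F1) and (F2), $f$ sends at most $2\min\{\ell(f),2c(f)\}\le\frac32\ell(f)+c(f)$.
Hence $\mu^*(f)\ge3\ell(f)-11>0$.
\end{proof}

\begin{claim}\label{claim-three}
Let $f$ be a face with $\ell(f)=3$, and let $c=c(f)$.
Either $f$ sends at most $c+2$, or the links across which $f$ sends charge are the $c+1$ edges of a strand.
In both cases, $\mu^*(f)\ge0$.
\end{claim}
\begin{proof}
By~\eqref{pieces}, $c\le2$ and $f$ is bounded by a cycle.
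If $f$ sends charge across at most $c$ links, then it sends at most $2c\le c+2$.
So by (F1), we may assume that $c\in\{1,2\}$ and that $f$ sends charge across all $c+1$ links incident with its corners.

If $c=1$ and one of these links has a high end, then $f$ sends at most $1+2=c+2$ by (F2).
If $c=2$, then by~\eqref{pieces} the third piece of $f$ has three vertices, so $f$ is a $5$-face and no link of $f$ has a high end.
Thus we may assume that the $c+1$ links form a path of low vertices whose interior vertices are the corners of $f$.
By Lemma~\ref{narrow}$(ii)$ and $(iii)$, the ends of this path have degree $2$ and its interior vertices have degree $3$.
So the path is a strand, which proves the first statement.

A good face takes $2-2\cdot\frac14=\frac32$ by (R2).
By (F2) and (F3), in the strand case $f$ therefore sends at most $\frac32(c+1)\le c+\frac52$.
Since $\mu(f)=c+\frac52$, we have $\mu^*(f)\ge0$ in both cases.
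\end{proof}

\section{Proofs of Theorems}\label{sec-proofs}

When $\gamma\le1$ and $k\ge9$, we already have a contradiction: the total charge~\eqref{total} is negative, but no final charge is.
For the other surfaces we need a lower bound on $|H|$.

\begin{lemma}\label{seven}
$G$ has at least seven high vertices.
\end{lemma}
\begin{proof}
Suppose $|H|\le6$.
By the girth condition, $G[H]$ has at most one cycle, so deleting at most one vertex leaves a forest on at most five vertices.
Deleting at most one more vertex, a centroid of a largest component, leaves components with at most two vertices.
Thus $H\setminus T$ is admissible for some $T\subseteq H$ with $|T|\le2$.

Let $A$ consist of $H\setminus T$ and all low vertices with no neighbor in $H\setminus T$.
Each of these low vertices has a neighbor in $T$.
If three of them formed a path, then two would have a common neighbor in $T$, giving a cycle of length at most $4$.
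So $A$ is admissible, and it overloads some $t\in T$.
However, a neighbor of $t$ outside $A$ is either in $T$ or a common neighbor of $t$ and a vertex of $H\setminus T$.
Two vertices have at most one common neighbor, so $t$ has at most $|H|-1\le5$ neighbors outside $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $k=\max\{9,\lceil11\gamma/7\rceil+6\}$, and suppose that $G$ exists.
Every face has nonnegative final charge by (F1) and Claims~\ref{claim-big} and~\ref{claim-three}.
By Claim~\ref{claim-vertex} and Lemma~\ref{seven}, the total charge is at least $7(k-9)\ge11\gamma-21$.
This contradicts~\eqref{total}.
\end{proof}

This also completes the proof of Theorem~\ref{thm-old}.
It remains to make the refinement for $k=8$.

\begin{proof}[Proof of Theorem~\ref{thm-eight}]
Let $k=8$ and $\gamma\le1$, and suppose that $G$ exists.
Now use the charges
\[
\mu(v)=d(v)-10,\qquad \mu(f)=5\bigl(\ell(f)-2\bigr)-h(f)=4\ell(f)-10+c(f).
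\]
Their total is at most $10(\gamma-2)<0$, and narrow faces again start with $-2$.
Two good faces incident with a high vertex $v$ are {\it twins at $v$} if they contain edges of the same strand.
Keep (R2), and replace (R1) by the following rule.
\begin{itemize}
\item[(R1$'$)] Every high vertex $v$ gives $\frac13$ to each incident good face that has a twin at $v$, and $\frac16$ to each other incident good face.
\end{itemize}
Facts (F1)--(F3) still hold, and so do the first statements of Claims~\ref{claim-big} and~\ref{claim-three}, which use only these facts.
We obtain a contradiction by showing that no final charge is negative.

\medskip
{\it Faces.}
Narrow faces end with $0$.
If $\ell(f)\ge4$, then $\mu^*(f)\ge\frac52\ell(f)-10\ge0$.
If $\ell(f)=3$ and $c=c(f)$, then $\mu(f)=c+2$, so we may assume that $f$ sends charge across the $c+1$ edges of a strand.
Say that $j$ of the receiving faces are good; the others take $1$ each.
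Any two of these good faces are twins at some vertex, since two edges of a strand either meet or contain the two ends of a four-vertex strand.
\begin{itemize}
\item If $j\le1$, then $f$ sends at most $c+2$.
\item If $j=2$, then each good face takes at most $2-\frac13-\frac16=\frac32$, so $f$ sends at most $3+(c-1)=c+2$.
\item If $j=3$, then each good face has a twin at both of its high vertices and takes $\frac43$, so $f$ sends $4=c+2$.
\end{itemize}

{\it High vertices.}
A high vertex on no good face keeps its nonnegative charge.
Let $v$ be incident with $q\ge1$ good faces, and take $A$ and $r$ from the proof of Lemma~\ref{good}.
Then $\mu(v)\ge r-1$, $r\ge2$, and $q\le2r$.
If $r\ge3$, then $v$ gives at most $2r/3\le r-1$.
So assume $r=2$, and suppose that $v$ gives more than $1$.

By the girth condition, the neighbors of $v$ on a given strand are either a single vertex or the two ends of a four-vertex strand, which are consecutive around $v$.
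Call them a {\it block}.
A good face at $v$ with an edge on this strand lies immediately before or after the block, so twins at $v$ come in pairs.
Since $q\le4$ and $v$ gives more than $1$, it follows that $q=4$ and all four good faces have twins at $v$.

Each of these faces contains one of the two neighbors of $v$ in $A$.
So each of these two neighbors is the vertex $a$ or $m$ of two good faces $vabwm$.
Suppose at most one of them is an $m$.
Recall that $m\in A$ implies $w\notin A$.
Adding $v$ to $A$ and removing its neighbors on strands therefore gives an admissible set that overloads no vertex, contrary to Lemma~\ref{overload}.

Hence both neighbors are of type $m$, say $m_1$ and $m_2$, and the four good faces are the faces at the edges $vm_1$ and $vm_2$.
All four have twins, so around $v$ each of $m_1,m_2$ is followed by a block and then by $m_1$ or $m_2$.
Thus $d(v)\le6$, which is impossible for a high vertex.
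\end{proof}

\end{document}
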